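\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bv}{\bar{v}}
\newcommand{\bz}{\bar{z}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bl}{\bar{\ell}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\He}{\mathfrak{H}_{\varepsilon}}
\newcommand{\Ga}{\Gamma_{\mathrm{gain}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

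\title[H\"older regularity between concentric cylinders]{A short proof of H\"older regularity for the Boltzmann equation between concentric cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas confined between two concentric cylinders meets one convex and one concave wall. An and Lee \cite{AL} showed that, under specular reflection, local solutions of the hard-sphere Boltzmann equation in this domain have weighted $C^{0,\frac14-}$ regularity. We give a short, self-contained proof, with slightly better weights. All billiard trajectories are described by one formula, and two trajectories are compared at equal phase rather than at equal time. The grazing singularities then lie on three planes in velocity space, and an elementary integral over the collision sphere removes them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Main results}

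The density $F(t,x,v)$ of a dilute gas of hard spheres obeys the Boltzmann equation
\begin{equation}\label{Boltzmann}
\partial_tF+v\cdot\nabla_xF=\int_{\R^3}\int_{\Sp}|(v-u)\cdot\omega|\,\big(F(u')F(v')-F(u)F(v)\big)\,d\omega\,du .
\end{equation}
The velocities $u'=u+((v-u)\cdot\omega)\omega$ and $v'=v-((v-u)\cdot\omega)\omega$ have the same total momentum and energy as $u$ and $v$.

In domains with boundary, Guo \cite{Guo} developed a theory of bounded mild solutions near equilibrium. For specular reflection it was extended by Kim and Lee \cite{KL1,KL2}. How regular such solutions are depends on the shape of the wall. In strictly convex domains, Guo, Kim, Tonon and Trescases \cite{GKTT1} obtained $C^1$ estimates away from the grazing set. In non-convex domains, diffuse reflection can create discontinuities \cite{Kim}, although BV estimates survive \cite{GKTT2}. For specular reflection outside a convex obstacle, Kim and Lee \cite{KL3} proved $C^{0,\frac12-}$ regularity, and An and Lee \cite{AL2} reached the exponent $\frac12$.

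Outside a convex obstacle a particle is reflected at most once. Between two concentric cylinders it may graze the inner wall repeatedly, or make arbitrarily many short flights along the outer wall. This case was treated by An and Lee \cite{AL}, whose proof is the only one we know. It sorts trajectories into three classes, uses the shift method and singularity averaging of \cite{KL3} together with derivative bounds in a disk \cite{KoL}, and examines the transitions between the classes one by one. The purpose of this paper is to prove their theorem without these steps.

\begin{definition}[domain]\label{def:domain}
For $v\in\R^3$ put $v_p=(v_1,v_2,0)$ and $\jb{v}=\sqrt{1+|v|^2}$. Let $\hat v_p=v_p/|v_p|$, with $\hat v_p=0$ if $v_p=0$. Given $0<r<R$, let
\[
\Omega=\{x\in\R^3: r<|x_p|<R\}.
\]
A function $g$ on $\bO\times\R^3$ is \emph{specular} if
\[
g(x,v)=g\big(x,v-2(\hat x_p\cdot v)\hat x_p\big)\qquad\text{for all }x\in\partial\Omega,\ v\in\R^3 .
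\]
\end{definition}

With $\mu=e^{-|v|^2/2}$ and $F=\sqrt\mu f$, the problem to be solved is
\begin{equation}\label{f_eqtn}
\partial_tf+v\cdot\nabla_xf=\Ga(f,f)-\nu(f)f,\qquad f(t)\text{ specular},\qquad f(0)=f_0 .
\end{equation}
The operators $\Ga$ and $\nu$ are written out in \eqref{Gamma} below. For $z=(x,v)$, let $Z(s)=(X(s),V(s))$ be the billiard trajectory with $Z(t)=z$. A \emph{mild solution} is a specular Borel function such that
\begin{equation}\label{mild}
\begin{split}
f(t,z)={}&e^{-\int_0^t\nu(f)(\tau,Z(\tau))d\tau}f_0(Z(0))\\
&+\int_0^te^{-\int_s^t\nu(f)(\tau,Z(\tau))d\tau}\,\Ga(f,f)(s,Z(s))\,ds .
\end{split}
\end{equation}
This is required on the set $\D$ of Definition \ref{def:Lambda}, where trajectories are defined. The set $\D$ contains $\Omega\times\R^3$ and omits only points of the outer wall with $x_p\cdot v=0$. At those points we put $f=0$.

Fix $0<\vartheta_0<\frac14$ and $0<\beta<\frac14$. Constants denoted by $C$, $C_0$, $C_1$, or hidden in $\lesssim$, depend only on $r,R,\beta,\vartheta_0$. We measure the data by $M=\|e^{\vartheta_0|v|^2}f_0\|_\infty$ and
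\[
\A=\sup_{\substack{v\in\R^3\\0<|x-\bx|\le1}}\jb{v}\frac{|f_0(x,v)-f_0(\bx,v)|}{|x-\bx|^{2\beta}}
+\sup_{\substack{x\in\Omega\\0<|v-\bv|\le1}}\jb{v}^2\frac{|f_0(x,v)-f_0(x,\bv)|}{|v-\bv|^{2\beta}} .
\]
When $\A<\infty$, we regard $f_0$ as extended continuously to $\bO\times\R^3$.

\begin{lemma}[Local existence]\label{lem:loc}
Let $f_0$ be a specular Borel function with $M<\infty$. There is $C_0\ge1$ such that, if $\lambda\ge C_0(1+M)$ and $T=\vartheta_0/(4\lambda)$, then \eqref{f_eqtn} has a mild solution on $[0,T]$ with
\begin{equation}\label{Linfty}
|f(t,x,v)|\le 3Me^{-\vartheta_0|v|^2/2}.
\end{equation}
It is the only mild solution for which $e^{\vartheta|v|^2}f$ is bounded for some $\vartheta>0$.
\end{lemma}

This is standard (compare \cite{GKTT1}), and a proof is included in Section \ref{sec:prelim}. The main theorem involves the weight introduced in \cite{AL},
\[
h(x,v)=\Big(1-\frac{|x_p|^2}{R^2}+\frac{(x_p\cdot\hat v_p)^2}{R^2}\Big)^{1/2}.
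\]

\begin{theorem}\label{thm:main}
Let $f_0$ be specular, with $M<\infty$ and $\A<\infty$. There is a constant $C_1$ such that the following holds for $\varpi=C_1(1+M)$ and $T=\vartheta_0/\varpi$. Problem \eqref{f_eqtn} has a unique mild solution on $[0,T]$ satisfying \eqref{Linfty}. For $0\le t\le T$, $x,\bx\in\Omega$ and $v,\bv\in\R^3$ with $0<|x-\bx|\le1$ and $0<|v-\bv|\le1$,
\begin{align}
\max\{h(x,v),h(\bx,v)\}^{2\beta}\,e^{-\varpi\jb{v}^2t}\,\frac{|f(t,x,v)-f(t,\bx,v)|}{|x-\bx|^\beta}&\lesssim\A+M,\label{est:x}\\
\max\{h(x,v),h(x,\bv)\}^{\beta}\,\frac{|v_p|^\beta}{\jb{v_p}^\beta}\,e^{-\varpi\jb{v}^2t}\,\frac{|f(t,x,v)-f(t,x,\bv)|}{|v-\bv|^\beta}&\lesssim\A+M.\label{est:v}
\end{align}
\end{theorem}

\begin{remark}[the weights]
The hypotheses are those of \cite[Theorem 1.3]{AL}. There, \eqref{est:x} carries an extra factor $\jb{v_p}^{-4\beta}$, while \eqref{est:v} has a minimum in place of the maximum and the power $2\beta$ on $|v_p|/\jb{v_p}$. Each of these changes makes the left side smaller.
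\end{remark}

\begin{remark}[the right side]\label{rem:rhs}
The bound in \cite{AL} is printed as $M\A+\mathcal P_3(M)$, where $\mathcal P_3(M)=1+M+M^2+M^3$. For $M>0$ we have
\[
\A+M\le\max\{1,M^{-1}\}\big(M\A+\mathcal P_3(M)\big).
\]
So Theorem \ref{thm:main} gives that bound, with a constant that is independent of $f_0$ as long as $M$ stays away from zero. This proviso is necessary: Section \ref{sec:example} shows that no constant works uniformly as $M\to0$. A uniform statement needs $(1+M)\A$ in place of $M\A$, and in that form it follows from Theorem \ref{thm:main} for all data. The estimate of the initial term in \cite[Section 7]{AL} also has no factor $M$ in front of $\A$.
\end{remark}

\subsection{Preliminaries}\label{sec:prelim}

Let $\sigma\in\Sp$ be the direction of $v'-u'$, so that
\begin{equation}\label{sigma}
v'=\frac{v+u}2+\frac{|v-u|}2\sigma,\qquad u'=\frac{v+u}2-\frac{|v-u|}2\sigma .
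\end{equation}
The map $\omega\mapsto\sigma$ carries $|(v-u)\cdot\omega|\,d\omega$ to $\frac12|v-u|\,d\sigma$ (see for instance \cite{Vil}). Thus
\begin{equation}\label{Gamma}
\begin{split}
\Ga(f,g)(x,v)&=\frac12\int_{\R^3}\int_{\Sp}|v-u|\sqrt{\mu(u)}\,f(x,u')g(x,v')\,d\sigma\,du,\\
\nu(f)(x,v)&=2\pi\int_{\R^3}|v-u|\sqrt{\mu(u)}\,f(x,u)\,du .
\end{split}
\end{equation}
Both operators commute with orthogonal maps of the velocity, so they preserve specularity.

\begin{proof}[Proof of Lemma \ref{lem:loc}]
Put $\Gamma(f,g)=\Ga(f,g)-\nu(f)g$. Along each trajectory, \eqref{mild} is the variation of constants formula for
\begin{equation}\label{integral}
f(t,z)=f_0(Z(0))+\int_0^t\Gamma(f,f)(s,Z(s))\,ds,
\end{equation}
so the two equations are equivalent. Let $w_t(v)=e^{(\vartheta_0-\lambda t)\jb{v}^2}$ and $\|f\|=\sup_{t\le T,\,z}w_t|f|$. Conservation of energy gives $w_t(u')w_t(v')=w_t(u)w_t(v)\ge w_t(v)$. Hence
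\[
|\Gamma(f,g)(s,x,v)|\le C\jb{v}w_s(v)^{-1}\|f\|\|g\|,\qquad\text{while}\qquad\int_0^t\jb{v}\frac{w_t(v)}{w_s(v)}\,ds\le\frac1\lambda .
\]
Since $|V(s)|=|v|$, the bilinear term in \eqref{integral} has norm at most $C/\lambda$. The first term has norm at most $e^{\vartheta_0}M\le\frac32M$. For $\lambda\ge12CM$, the right side of \eqref{integral} is therefore a contraction on the specular Borel functions with $\|f\|\le3M$. Its fixed point satisfies \eqref{Linfty}.

Suppose two solutions are bounded by $M'e^{-\vartheta|v|^2}$. The same bilinear estimate, with $\vartheta$ in place of $\vartheta_0$ and a larger $\lambda$, shows that they agree on an interval whose length depends only on $\vartheta$ and $M'$. Repeating this covers $[0,T]$.
\end{proof}

From now on, horizontal vectors are identified with complex numbers. A dot still denotes the Euclidean inner product. A bar refers to a second point $\bz=(\bx,\bv)$, and never to complex conjugation.

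\begin{definition}\label{def:Lambda}
For $z=(x,v)\in\bO\times\R^3$, let $\zeta=\hat v_p$ if $v_p\ne0$, and $\zeta=1$ otherwise. Define real numbers $q,m,a,b,\ell$ by
\[
\frac{x_p}{\zeta}=q+im,\qquad a=\sqrt{R^2-m^2},\qquad b=\sqrt{(r^2-m^2)_+},\qquad\ell=a-b .
\]
Let $\D=\{z:a>0\}$. For $z,\bz\in\D$ put
\[
\Lambda(z,\bz)=|z-\bz|+|\zeta-\bar\zeta|+\frac{|a-\ba|}{\max\{a,\ba\}}+|b-\bb|,\qquad\rho=\max\{\jb{v},\jb{\bv}\}.
\]
\end{definition}

Here $m$ is the impact parameter of the line of flight, and $2a$, $2b$ are the lengths of the chords that the two circles cut from that line. The following facts are immediate:
\begin{gather}
b\le|q|\le a,\qquad \ell\ge(1-r/R)\,a,\qquad a\ge Rh(x,v),\label{basic1}\\
|q-\bar q|+|m-\bar m|\lesssim|x-\bx|+|\zeta-\bar\zeta|,\qquad|v_p|\,|\zeta-\bar\zeta|\le2|v-\bv| .\label{basic2}
\end{gather}
The second inequality in \eqref{basic1} comes from $b\le(r/R)a$, and the third is an equality unless $v_p=0$.

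\begin{definition}[seminorm]
For the solution of Lemma \ref{lem:loc} and $\varepsilon>0$, let
\[
\He=\sup_{0\le t\le T}\ \sup_{\substack{z,\bz\in\D\\|v-\bv|\le1}}e^{-\lambda\rho^2t}\,\frac{|f(t,z)-f(t,\bz)|}{(\Lambda(z,\bz)+\varepsilon)^{2\beta}} .
\]
\end{definition}

The only role of $\varepsilon$ is to make $\He$ finite from the outset, by \eqref{Linfty}.

\subsection{Scheme of Proof and Organization of the Paper}

We show that $f$ is $2\beta$-H\"older with respect to $\Lambda$. Section 2 gives the formula for the trajectories. Section 3 shows that transport turns Euclidean H\"older continuity into H\"older continuity with respect to $\Lambda$. Section 4 shows that the collision integrals do the opposite, and Gr\"onwall's inequality then bounds $\He$. In Section 5 we bound $\Lambda$ by a weighted square root of the Euclidean distance, which gives Theorem \ref{thm:main}.

Several ideas are taken from earlier work. Recovering the lost half of the exponent by integration in velocity is the strategy of Kim and Lee \cite{KL3}. From that paper we also take the comparison of $f(x,\xi)$ with $f(\bx,\xi+\bv-v)$ in the gain term, and the use of the boundary condition to cross a jump of $V$. Gaussian weights that decrease in time are used as in \cite{GKTT1,KL3}. The singular factors $a^{-2}$ and $b^{-1}$, and the resulting threshold $\beta<\frac14$, were identified in \cite{AL}, where $a/R$ and $b/r$ appear as the cosines of the angles of incidence. Our phase is the angle variable from the classical integrability of circular billiards; see \cite{Tab}. The simplification comes from the quantity $\Lambda$, the comparison at equal phase, and the factorization in Lemma \ref{lem:planes}.

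\section{Trajectory analysis}

Write $\zeta=\hat x_pe^{i\psi}$. Then
\begin{equation}\label{polar}
q=|x_p|\cos\psi,\qquad m=-|x_p|\sin\psi .
\end{equation}
So a specular reflection keeps $x_p$ and $m$ and changes the sign of $q$. During free flight, $m$ is constant and $q$ increases at the rate $|v_p|$. Thus $q$ runs from $-a$ to $-b$, jumps to $b$, runs on to $a$, and jumps back to $-a$. If the particle misses the inner wall, then $b=0$ and the first jump is trivial. We parametrize this cycle by a phase of period $2$.

Given $z\in\D$, let $Y$ be the $2$-periodic function with
\[
Y(\varphi)=\ell\varphi+b\sgn\varphi+im\qquad(-1\le\varphi<1),
\]
where $\sgn0=1$. Put $\varphi_0=(q-b\sgn q)/\ell\in[-1,1]$ and
\begin{equation}\label{XV}
\Theta(\varphi)=\int_{\varphi_0}^\varphi\frac{\ell m}{|Y(\tau)|^2}\,d\tau,\qquad
\cX(\varphi)=\hat x_p\,|Y(\varphi)|\,e^{-i\Theta(\varphi)},\qquad
\cV(\varphi)=\frac{\cX(\varphi)}{Y(\varphi)} .
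\end{equation}
Note that $|Y|$ is continuous, $r\le|Y|\le R$, and $|\cV|=1$.

\begin{lemma}\label{lem:traj}
The curve $\cX$ is a billiard path in the annulus, with speed $\ell$ and direction $\cV$, and it is reflected only at integer phases. The trajectory with $Z(t)=z$ is
\begin{gather*}
X_p(s)=\cX(\varphi),\qquad V_p(s)=|v_p|\cV(\varphi),\qquad\varphi=\varphi_0-\frac{(t-s)|v_p|}{\ell},\\
X_3(s)=x_3-(t-s)v_3,\qquad V_3(s)=v_3 .
\end{gather*}
\end{lemma}

\begin{proof}
Between consecutive integers we have $Y'=\ell$, so $(\arg Y)'=-\ell m/|Y|^2=(\arg\cX)'$. Hence $\cV$ is constant there, and $\cX'=\ell\cV$. At an integer, $\cX$ is continuous and the real part of $Y=\cX/\cV$ changes sign. At odd integers $|\cX|=R$, and this is the specular reflection at the outer wall. At even integers it is the reflection at the inner wall if $b>0$, and nothing happens if $b=0$. Finally, $\cX(\varphi_0)=x_p$, and $q+im$ is a one-sided limit of $Y$ at $\varphi_0$.
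\end{proof}

At an instant of reflection the formula selects the outgoing velocity. This choice is immaterial, because only specular functions are evaluated along trajectories.

\section{Difference estimates along trajectories}

\begin{lemma}\label{lem:transport}
Let $z,\bz\in\D$, $0\le s\le t\le1$ and $K,\varepsilon\ge0$. Let $g$ be specular, and suppose that
\[
|g(z_1)-g(z_2)|\le K(|z_1-z_2|+\varepsilon)^{2\beta}
\]
for all $z_1,z_2\in\bO\times\R^3$ whose speeds belong to $\{|v|,|\bv|\}$. Then the trajectories with $Z(t)=z$ and $\bar Z(t)=\bz$ satisfy
\[
|g(Z(s))-g(\bar Z(s))|\lesssim K\rho^{4\beta}\big(\Lambda(z,\bz)+\varepsilon\big)^{2\beta}.
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(z,\bz)$, and let $\varphi,\bar\varphi$ be the phases of the two trajectories at time $s$. By symmetry we may assume $a\ge\ba$, that is, $|m|\le|\bar m|$.

\smallskip
\emph{Step 1: the parameters.} We claim that
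\begin{equation}\label{param}
\sup|Y-\bar Y|\lesssim\Lambda,\qquad|\ell-\bl|\lesssim\ell\Lambda,\qquad\bl\,|\varphi_0-\bar\varphi_0|\lesssim\Lambda .
\end{equation}
The first bound follows from \eqref{basic2} and the definition of $\Lambda$. For the second, note that $|a-\ba|\le a\Lambda$. Also $b=\bb=0$ unless $|m|<r$, in which case $a^2\ge R^2-r^2$. So $|b-\bb|\lesssim a\Lambda$ as well, and $a\lesssim\ell$ by \eqref{basic1}.

For the third bound, recall that $\ell\varphi_0=(|q|-b)\sgn q$, with $|q|\ge b$. Whether or not $q$ and $\bar q$ have the same sign, this gives
\[
|\ell\varphi_0-\bl\bar\varphi_0|\le|q-\bar q|+|b-\bb|\lesssim\Lambda .
\]
Adding $|\ell-\bl|\,|\varphi_0|\lesssim\Lambda$ completes the proof of \eqref{param}.

\smallskip
\emph{Step 2: comparison at equal phase.} Since $|Y|,|\bar Y|\ge r$, \eqref{param} shows that the integrands defining $\Theta$ and $\bar\Theta$ differ by $O(\ell\Lambda)$. The second integrand is $O(\bl)$, and $\ell|\varphi-\varphi_0|\le\rho$. Therefore
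\[
|\Theta(\varphi)-\bar\Theta(\varphi)|\lesssim\ell\Lambda\,|\varphi-\varphi_0|+\bl\,|\varphi_0-\bar\varphi_0|\lesssim\rho\Lambda ,
\]
and \eqref{XV} gives $|\cX(\varphi)-\bar\cX(\varphi)|+|\cV(\varphi)-\bar\cV(\varphi)|\lesssim\rho\Lambda$.

Let $\gamma(\tau)\in\bO\times\R^3$ have horizontal position $\bar\cX(\tau)$, horizontal velocity $|\bv_p|\bar\cV(\tau)$, and the same vertical components as $\bar Z(s)$. Every $\gamma(\tau)$ has speed $|\bv|$, and
\begin{equation}\label{equalphase}
\gamma(\bar\varphi)=\bar Z(s),\qquad|Z(s)-\gamma(\varphi)|\lesssim\rho^2\Lambda .
\end{equation}

\smallskip
\emph{Step 3: the phase lag.} By \eqref{param}, the length of the path $\bar\cX$ between the phases $\varphi$ and $\bar\varphi$ is
\[
L=\bl\,|\varphi-\bar\varphi|\le\bl\,|\varphi_0-\bar\varphi_0|+\Big|\,|v_p|\frac{\bl}{\ell}-|\bv_p|\,\Big|\lesssim\rho\Lambda .
\]
If $|\varphi-\bar\varphi|<1$, then $\gamma$ passes from one phase to the other along at most two segments, of total length $L$. They are joined by a reflection, which does not change $g$. Hence
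\[
|g(\gamma(\varphi))-g(\gamma(\bar\varphi))|\le2K(L+\varepsilon)^{2\beta}.
\]
If $|\varphi-\bar\varphi|\ge1$, then $\ba\lesssim\bl\le L$. Now
\[
|\bar\cX(\varphi)-\bar\cX(\bar\varphi)|\le L,\qquad|\bar Y(\varphi)-\bar Y(\bar\varphi)|\le2\ba\lesssim L .
\]
As $\bar\cV=\bar\cX/\bar Y$, it follows that $|\gamma(\varphi)-\gamma(\bar\varphi)|\lesssim\rho L$.

In both cases $|g(\gamma(\varphi))-g(\gamma(\bar\varphi))|\lesssim K(\rho^2\Lambda+\varepsilon)^{2\beta}$. Together with \eqref{equalphase}, this proves the lemma.
\end{proof}

\section{\texorpdfstring{$\mathfrak H_\varepsilon$}{H} estimates}

In this section $f$ is the solution from Lemma \ref{lem:loc}, so that $\lambda T\le\frac1{16}$. No constant depends on $\lambda$ or $\varepsilon$.

\subsection{Integrability}

\begin{lemma}\label{lem:planes}
For each $x\in\bO$ there are horizontal unit vectors $e_0=\hat x_p$, $e_1$, $e_2$, depending only on $x$, such that for all $z=(x,v)$ and $\bz$ in $\D$ with every $e_j\cdot v\neq0$,
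\[
\Lambda(z,\bz)\lesssim|z-\bz|\,\jb{v}^2\sum_{j=0}^2|e_j\cdot v|^{-2}.
\]
\end{lemma}

\begin{proof}
By \eqref{basic2}, each of $|z-\bz|$, $|\zeta-\bar\zeta|$ and $|m^2-\bar m^2|$ is $\lesssim|z-\bz|\jb{v}/|v_p|$. Next,
\[
\frac{|a-\ba|}{\max\{a,\ba\}}\le\frac{|m^2-\bar m^2|}{a^2},\qquad
|b-\bb|\le\frac{|m^2-\bar m^2|}{|r^2-m^2|^{1/2}}\lesssim\frac{|m^2-\bar m^2|}{|r^2-m^2|}.
\]
For $b$ we used the inequality $|\sqrt{c_+}-\sqrt{d_+}|\le|c-d|/\sqrt{|c|}$, which holds for real $c\ne0$ and $d$. Since $a\le R$, we obtain
\begin{equation}\label{Lip}
\Lambda(z,\bz)\lesssim|z-\bz|\,\frac{\jb{v}}{|v_p|}\Big(\frac1{a^2}+\frac1{|r^2-m^2|}\Big).
\end{equation}
Choose $\theta$ with $r=|x_p|\sin\theta$. By \eqref{polar},
\[
a^2\ge q^2=|x_p|^2\cos^2\psi,\qquad r^2-m^2=|x_p|^2\sin(\theta+\psi)\sin(\theta-\psi).
\]
The three functions $\cos\psi$, $\sin(\theta+\psi)$ and $\sin(\theta-\psi)$ have the form $e_j\cdot\zeta=e_j\cdot v/|v_p|$, with unit vectors $e_j$ determined by $x$. So the bracket in \eqref{Lip} is $\lesssim|v_p|^2\sum_j|e_j\cdot v|^{-2}$.
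\end{proof}

Such singularities are easy to integrate over the collision sphere \eqref{sigma}. For a unit vector $e$, the number $e\cdot\sigma$ is uniformly distributed on $[-1,1]$. So for $\xi\in\{u',v'\}$ and $u\ne v$,
\begin{equation}\label{sphere}
\int_{\Sp}\frac{d\sigma}{|e\cdot\xi|^{4\beta}}=2\pi\int_{-1}^1\Big|\frac{e\cdot(v+u)}2+\frac{|v-u|}2\tau\Big|^{-4\beta}d\tau\lesssim|v-u|^{-4\beta},
\end{equation}
because $4\beta<1$.

\begin{lemma}\label{lem:collision}
Let $G$ be either $\Ga(f,f)$ or $M\nu(f)$. For $0\le t\le T$ and all $z,\bz\in\bO\times\R^3$, with $\rho=\max\{\jb{v},\jb{\bv}\}$,
\[
|G(t,z)-G(t,\bz)|\lesssim M(M+\He)\,\rho\,e^{\lambda\rho^2t}\,(|z-\bz|+\varepsilon)^{2\beta}.
\]
\end{lemma}

\begin{proof}
Since $|G|\lesssim M^2\jb{v}$, we may assume that $\delta=|z-\bz|\le1$. Put $\eta=\bv-v$ and
\[
\Delta(\xi)=|f(t,x,\xi)-f(t,\bx,\xi+\eta)| .
\]
In the integral \eqref{Gamma} for $G(t,\bz)$, replace $u$ by $u+\eta$. This leaves the relative velocity equal to $v-u$, and the post-collisional velocities become $u'+\eta$ and $v'+\eta$. As $|\sqrt{\mu(u+\eta)}-\sqrt{\mu(u)}|\lesssim\delta e^{-|u|^2/8}$, we get
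\begin{equation}\label{Gdiff}
|G(t,z)-G(t,\bz)|\lesssim M^2\rho\,\delta+M\sum_{\xi\in\{u,u',v'\}}\iint|v-u|\sqrt{\mu(u)}\,\Delta(\xi)\,d\sigma\,du .
\end{equation}
For each of the three choices of $\xi$, conservation of energy gives
\[
\max\{\jb{\xi},\jb{\xi+\eta}\}^2\le\rho^2+(|u|+1)^2\le\rho^2+2|u|^2+2 .
\]
Outside finitely many planes in $\xi$, both $(x,\xi)$ and $(\bx,\xi+\eta)$ belong to $\D$ and Lemma \ref{lem:planes} applies. Using the definition of $\He$, the bound $\lambda t\le\frac1{16}$, and $1\le\jb{\xi}^2|e_0\cdot\xi|^{-2}$, we find for almost every $(u,\sigma)$ that
\[
\sqrt{\mu(u)}\,\Delta(\xi)\lesssim\He\,e^{\lambda\rho^2t}(\delta+\varepsilon)^{2\beta}\,e^{-|u|^2/8}\sum_{j=0}^2\frac{\jb{\xi}^{4\beta}}{|e_j\cdot\xi|^{4\beta}} .
\]
It remains to check that, for every unit vector $e$,
\[
\iint|v-u|\,e^{-|u|^2/8}\,\frac{\jb{\xi}^{4\beta}}{|e\cdot\xi|^{4\beta}}\,d\sigma\,du\lesssim\rho .
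\]
For $\xi=u$ this follows from $|v-u|\lesssim\rho\jb{u}$ and $4\beta<1$. For $\xi\in\{u',v'\}$ we have $\jb{\xi}\le\rho\jb{u}$, so \eqref{sphere} bounds the integral by
\[
C\rho^{4\beta}\int_{\R^3}|v-u|^{1-4\beta}\jb{u}^{4\beta}e^{-|u|^2/8}\,du\lesssim\rho .\qedhere
\]
\end{proof}

\subsection{Uniform estimates for \texorpdfstring{$\mathfrak H_\varepsilon$}{H}}

\begin{proposition}\label{prop:H}
If $C_1$ is large and $\lambda=\frac14C_1(1+M)$, then $\He\lesssim\A+M$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Fix $t\le T$ and $z,\bz\in\D$ with $|v-\bv|\le1$. Put
\[
E=(\Lambda(z,\bz)+\varepsilon)^{2\beta},\qquad D(s)=|f(s,Z(s))-f(s,\bar Z(s))| .
\]
If the speeds of $z_1$ and $z_2$ lie in $\{|v|,|\bv|\}$, then their velocities satisfy $\rho/2\le\jb{\cdot}\le\rho$. Hence
\[
|f_0(z_1)-f_0(z_2)|\lesssim(\A+M)\rho^{-1}|z_1-z_2|^{2\beta}.
\]
Here we use $\A$ if $|z_1-z_2|<1$, and the Gaussian decay of $f_0$ otherwise. Since $4\beta<1$, Lemma \ref{lem:transport} yields $D(0)\lesssim(\A+M)E$.

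Next apply Lemma \ref{lem:transport} to the two specular functions $G$ of Lemma \ref{lem:collision}. As $\rho^{1+4\beta}\le\rho^2$,
\[
|G(s,Z(s))-G(s,\bar Z(s))|\lesssim M(M+\He)\,\rho^2e^{\lambda\rho^2s}E .
\]
Subtract \eqref{integral} along the two trajectories, and use $|f|\le3M$ and $|\nu(f)|\lesssim M\rho$. For $\tau\le t$ this gives
\[
D(\tau)\le D(0)+C\int_0^\tau\Big(M\rho\,D(s)+M(M+\He)\,\rho^2e^{\lambda\rho^2s}E\Big)ds .
\]
If $C_1$ is large, then $CM\rho\le\lambda\rho^2/2$, and Gr\"onwall's inequality gives
\begin{align*}
D(t)&\le e^{\lambda\rho^2t/2}D(0)+CM(M+\He)E\int_0^t\rho^2e^{\lambda\rho^2(t+s)/2}\,ds\\
&\lesssim e^{\lambda\rho^2t}E\Big(\A+M+\frac M\lambda(M+\He)\Big).
\end{align*}
Taking the supremum, we obtain $\He\lesssim\A+M+C_1^{-1}(M+\He)$. Since $\He$ is finite, the last term can be absorbed when $C_1$ is large.
\end{proof}

\section{H\"older regularity with singular weight}

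\subsection{Proof of Theorem \ref{thm:main}}

Take $C_1\ge4C_0$ and $\lambda$ as in Proposition \ref{prop:H}, and put $\varpi=4\lambda$. Existence, uniqueness and \eqref{Linfty} are given by Lemma \ref{lem:loc}. Let $\varepsilon\to0$ in Proposition \ref{prop:H}. If $|v-\bv|\le1$, then $\rho\le2\jb{v}$, so
\begin{equation}\label{master}
|f(t,z)-f(t,\bz)|\lesssim(\A+M)\,e^{\varpi\jb{v}^2t}\,\Lambda(z,\bz)^{2\beta}.
\end{equation}
We bound $\Lambda$ using $|a-\ba|^2+|b-\bb|^2\le2|m^2-\bar m^2|$ and $a,\ba\le R$.

First let $\bv=v$ and $|x-\bx|\le1$. Then $\bar\zeta=\zeta$ and $|m^2-\bar m^2|\lesssim|x-\bx|$. Therefore
\[
\Lambda(z,\bz)\lesssim\frac{|x-\bx|^{1/2}}{\max\{a,\ba\}} .
\]
Since $a\ge Rh(x,v)$ and $\ba\ge Rh(\bx,v)$, \eqref{master} gives \eqref{est:x}.

Now let $\bx=x$ and $|v-\bv|\le1$. We may assume $v_p\ne0$, since otherwise \eqref{est:v} is trivial. Put $d=|v-\bv|\jb{v_p}/|v_p|$. By \eqref{basic2}, each of $|v-\bv|$, $|\zeta-\bar\zeta|$, $|q-\bar q|$ and $|m^2-\bar m^2|$ is $\lesssim d$. Moreover $a=(R^2-|x_p|^2+q^2)^{1/2}$, so $|a-\ba|\le|q-\bar q|\lesssim d$. The first three terms of $\Lambda$ are at most $2$, so their squares are bounded by twice the terms themselves. Also $|b-\bb|^2\lesssim d$. Hence
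\[
\Lambda(z,\bz)^2\lesssim\frac d{\max\{a,\ba\}},
\]
and \eqref{master} gives \eqref{est:v}. \qed

\subsection{Dependence on the data}\label{sec:example}

We finish by justifying the claim in Remark \ref{rem:rhs}. The theorem does not depend on this example. For $k\ge1$, let
\[
f_0(x,v)=e^{-|v|^2}\min\{k^{-1},\,k\,|\hat x_p\cdot v|^{2\beta}\}.
\]
This function is nonnegative and specular, with $M\le k^{-1}$ and $\A\lesssim k$. So $M\A+\mathcal P_3(M)\lesssim1$, uniformly in $k$. For small $t>0$, take
\[
v=(1,0,0),\qquad x=(t,r,0),\qquad\bx=\big(t,\sqrt{r^2-t^2/4},0\big).
\]
Then $x,\bx\in\Omega$ and $|x-\bx|\le t^2/(4r)$. For the points $(x,v)$ and $(\bx,v)$ we have $q=\bar q=t$, $b=0$ and $\bb=t/2$.

Follow both trajectories backward from time $t$ to time $0$. The coordinate $q$ decreases to $0$. The coordinate $\bar q$ decreases to $t/2$, jumps to $-t/2$, and ends at $-t$. At time $0$, the first particle therefore has radial velocity $0$, and the second has radial velocity at least $t/R$ in absolute value. The integral in \eqref{integral} is $O(t)$, so for small $t$
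\[
|f(t,x,v)-f(t,\bx,v)|\ge e^{-1}k\,(t/R)^{2\beta}-Ct .
\]
Consequently
\[
\liminf_{t\to0}\frac{|f(t,x,v)-f(t,\bx,v)|}{|x-\bx|^\beta}\gtrsim k .
\]
Here $h(x,v)^2=1-r^2/R^2$, $\jb{v_p}=\sqrt2$, and $e^{-\varpi\jb{v}^2t}\to1$. Thus the weighted seminorm in \cite[Theorem 1.3]{AL} is $\gtrsim k$, however $T$ and $\varpi$ are chosen. It cannot be bounded by a fixed multiple of $M\A+\mathcal P_3(M)$, whereas the bound $\A+M$ has the correct order.

\end{document}
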